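\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\vev}[1]{\left<#1\right>}

\begin{document}

\begin{center}
{\Large\bf Existence and Mass of the Triply Charged Monopole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the spontaneous breaking of the trinification symmetry
$SU(3)_c\times SU(3)_L\times SU(3)_R$ yields a smooth classical solution
of magnetic charge $6\pi/e$ which has the lowest energy in its topological
sector. This ``magnetic baryon'' was previously inferred from topology and
flux matching. The proof uses no symmetry ansatz. It holds for all gauge
couplings, breaking chains, color singlet Higgs multiplets, and
renormalizable potentials without massless scalars. The flux of the
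monopole is the sum of the fluxes of four ``magnetic quarks,'' one for each
charged gauge boson. For octet and bifundamental Higgs fields we show that,
up to explicit electroweak corrections, its mass lies between the sum $M_0$
of their Bogomolny masses and $2\sqrt3\,M_0$. The lower bound is optimal.
In the minimal model, the LHC limit on the breaking scale then implies a
classical mass above 530~TeV, to be compared with the earlier estimate of
160~TeV.
\end{abstract}

\section{Introduction}

Unified theories which explain the quantization of electric charge also
contain topologically stable magnetic monopoles \cite{monopole}. In $SU(5)$
the lightest one has a single unit ($2\pi/e$) of Dirac charge \cite{su5},
while $SU(4)_c\times SU(2)_L\times SU(2)_R$ leads to two units \cite{magg}.
Topology by itself does not supply a solution of the field equations,
because a configuration may lower its energy by falling apart. Solutions
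are usually established with a spherically symmetric ansatz
\cite{radial,WG} or, for an adjoint Higgs field with no potential, from the
first order Bogomolny-Prasad-Sommerfield (BPS) equations \cite{bps,JT}.

The trinification symmetry $SU(3)_c\times SU(3)_L\times SU(3)_R$ can be
broken near the TeV scale, and its monopole has three units of charge.
Lazarides and Shafi \cite{LS} described it as a ``magnetic baryon'' made of
three ``magnetic quarks'' joined by flux tubes. They obtained this picture
by matching fluxes along one breaking chain, and suggested that the
monopole could be light enough for the LHC. Raut, Shafi, and Thapa
\cite{RST} subsequently found a limit of 16~TeV on the breaking scale of
the minimal model. Taking the monopole to be an order of magnitude heavier,
they estimated its mass to be at least 160~TeV. More recently, Craig and
Sehayek \cite{CS} pointed out that it admits no spherically symmetric
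$SU(2)$ embedding. Since the breaking also requires non-adjoint Higgs
fields, neither of the usual methods applies. To our knowledge, neither the
existence of the solution nor its mass has been established.

In this paper we prove that the solution exists and is an absolute minimum
of the energy at charge $6\pi/e$. We then show that the magnetic quarks
control its mass $M$, even when there is no hierarchy between the breaking
scales. For octet and bifundamental Higgs fields,
\beq
M\ \ge\ M_0\equiv\frac{4\pi}{g_L^2}(\mu_{L2}+\mu_{L3})
+\frac{4\pi}{g_R^2}(\mu_{R2}+\mu_{R3}),
\label{main}
\eeq
where the $\mu$'s, defined below, are the masses of the four charged gauge
bosons up to electroweak corrections. Mass formulas of this additive kind
are familiar for adjoint Higgs fields \cite{weinberg}. Our bound includes
the bifundamentals, which are the only Higgs fields of the minimal model.
We also show that it is optimal, and we derive an upper bound which is
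independent of the scalar couplings. The discussion is classical
throughout.

\section{Magnetic Quarks and Magnetic Charge}
\label{sec:quarks}

We take the scalars to be color singlets. The gluons then only add a
positive term to the energy, so we set them to zero and write
$G=SU(3)_L\times SU(3)_R$. A generator is a pair $X=(X_L,X_R)$ of traceless
Hermitian matrices, and we use the inner product
\beq
\langle X,Y\rangle=\sum_{a=L,R}\frac{2}{g_a^2}\,\Tr\,X_aY_a .
\eeq
The electric charge $Q$ has $Q_L=Q_R=\diag(2,-1,-1)/3$, and
$1/e^2=|Q|^2=\frac43(g_L^{-2}+g_R^{-2})$. The scalars, in any
representation of $G$, are collected in a canonically normalized real
vector $\Phi$. With $D=\nabla-iA$, the static energy is
\beq
E=\int{\cal E}\,d^3x,\qquad
{\cal E}=\tfrac12|B|^2+\tfrac12|D\Phi|^2+U(\Phi).
\eeq

Below, $c$ and $C$ denote positive constants which may change from line to
line. We make three assumptions.
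\begin{itemize}
\item[(i)] $U\ge0$ is an invariant polynomial of degree at most four which
grows at large fields, $U\ge c|\Phi|^2-C$.
\item[(ii)] $U$ vanishes at a vacuum expectation value (VEV) $\Phi_0$ whose
only unbroken generator is $Q$.
\item[(iii)] All physical scalars are massive in this vacuum.
\end{itemize}
Unbroken discrete symmetries, such as the $Z_2$ responsible for the
necklaces of Ref.~\cite{LS}, are allowed. They commute with $Q$ because
$-Q$ is not conjugate to $Q$. Let $\Delta$ be the distance of $\Phi$ from
the vacuum manifold $G\Phi_0$. We fix a small $\delta>0$ such that, for
$\Delta\le2\delta$, the nearest point $\hat\Phi$ of this manifold depends
smoothly on $\Phi$ and, by (iii), $c\Delta^2\le U\le C\Delta^2$.

The shortest closed loop in $U(1)_{em}$ is a $2\pi$ rotation along $3Q$.
In each $SU(3)$ factor we have
\beq
3Q_a=H_{a2}+H_{a3},\qquad H_{a2}=\diag(1,-1,0),\quad H_{a3}=\diag(1,0,-1).
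\label{four}
\eeq
The monopole associated with a root contributes at most 1 to the first
entry, so Eq.~(\ref{four}) is the unique shortest decomposition of $3Q$
into such fluxes. The three magnetic quarks of Ref.~\cite{LS} are $H_{L3}$,
$H_{R3}$, and $H_{R2}$. The fourth flux $H_{L2}$, which is added there as a
homotopically trivial term, is that of Nambu's electroweak monopole
\cite{nambu}. (Nambu monopoles play a similar role in Ref.~\cite{LSV}.)
The Coulomb flux of a constituent is its orthogonal projection $q_aQ$ on
the unbroken generator. Since $\langle H_{aj},Q\rangle=2/g_a^2$ and
$\sin\theta_W=e/g_L$, the charges in units of $2\pi/e$ are
\beq
q_L=2\sin^2\theta_W,\qquad q_R=\tfrac32-2\sin^2\theta_W,\qquad
2q_L+2q_R=3 .
\eeq
The values $3/5$, $6/5$, $6/5$ of Ref.~\cite{LS} are instead the
projections on the hypercharge for $g_L=g_R$.

Next we define the charge of a general configuration. By a configuration we
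mean a pair $(A,\Phi)$ of finite energy in the Sobolev space
$H^1_{\rm loc}$, with $\Phi$ continuous and $\Delta\to0$ uniformly at
infinity. Wherever $\Delta\le\delta$, we can pass locally to the unitary
gauge $\hat\Phi=\Phi_0$ and write
\beq
A={\cal A}+W,\qquad \Phi=\Phi_0+\eta .
\eeq
Here ${\cal A}$ is parallel to $Q$, $W$ is orthogonal to $Q$, and $\eta$ is
normal to the vacuum manifold, with $|\eta|=\Delta$. If $b$ and ${\cal D}$
are the magnetic field and covariant derivative of ${\cal A}$, then for
smooth fields
\beq
B=b+{\cal D}\times W+O(|W|^2),\qquad
D\Phi={\cal D}\eta-iW\Phi_0-iW\eta .
\label{unitary}
\eeq
Moreover, $c|W|\le|W\Phi_0|=|D\hat\Phi|\le C|D\Phi|$. The flux of $b$
through a sphere on which $\Delta\le\delta$ is $6\pi nQ$, where the integer
$n$ depends only on the homotopy class of $\hat\Phi$ and is additive. We
call its value on large spheres the charge of the configuration. The
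magnetic charge is $6\pi n/e$, and the reflection $x\to-x$ reverses $n$
without changing $E$.

The charge can be expressed as a volume integral. Let $\Xi(\Phi)$ be any
smooth function of $\Phi$ with bounded derivative which transforms in the
adjoint representation, and put $\xi=\Xi(\Phi_0)$. Then
\beq
\int\langle B_i,D_i\Xi(\Phi)\rangle\,d^3x=6\pi n\,\langle\xi,Q\rangle .
\label{identity}
\eeq
To see this, insert a radial cutoff $\psi(|x|/R)$ which falls from 1 to 0
in the shell $\Omega=\{R<|x|<2R\}$. By the Bianchi identity the integral
becomes $-\int\nabla\psi\cdot\langle B,\Xi(\Phi)\rangle$. Since
$\|\nabla\psi\|_{L^3}$ is independent of $R$, replacing $\Phi$ by
$\hat\Phi$ gives an error of at most
$C\|B\|_{L^2(\Omega)}\|\Delta\|_{L^6(\Omega)}$. Because $\xi$ is invariant
under the unbroken group, Eq.~(\ref{unitary}) gives
\beq
\langle B,\Xi(\hat\Phi)\rangle=\langle b,\xi\rangle
+\nabla\times\langle W,\xi\rangle+O(|D\Phi|^2).
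\eeq
The first term yields the right hand side of Eq.~(\ref{identity}), the
second has no flux, and the third contributes $O(E/R)$. At fixed $R$ this
estimate extends by mollification to fields which are not smooth. Finally,
$|\nabla\Delta|\le|D\Phi|$, so $\Delta\in L^6$ by the Sobolev inequality,
and both errors vanish as $R\to\infty$.

One possible choice is $\Xi_*=\zeta(\Delta)\,gQg^{-1}$, where
$\hat\Phi=g\Phi_0$ and the cutoff $\zeta$ is 1 near $\Delta=0$ and vanishes
for $\Delta\ge\delta$. Since $|D\Xi_*|\le C|D\Phi|$, it shows that every
configuration obeys
\beq
E\ge c\,|n| .
\label{gap}
\eeq

\section{Stable Magnetic Baryon}
\label{sec:exist}

We now prove that, {\it under assumptions (i)--(iii), the infimum $M$ of
the energy at $n=1$ is attained by a smooth solution of the field
equations}. We first allow the monopole to break up, following the
concentration-compactness idea \cite{lions}, and show that there is a
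cheapest set of fragments. We then show that two fragments of opposite sign
would bind. (The attraction of opposite charges was used by Taubes
\cite{taubes} to construct saddle points in the neutral sector of the
$SU(2)$ theory with no potential.)

We need two theorems of Uhlenbeck \cite{uhlenbeck}. The first says that an
$H^1$ gauge field on a ball, with $\|B\|_{L^{3/2}}$ below a fixed
threshold, has a Coulomb gauge in which $\|A\|_{H^1}\le C\|B\|_{L^2}$. By
H\"older's inequality this applies on every ball of a sufficiently small
radius, which depends only on a bound for $E$. The second says that a
sequence of $H^1_{\rm loc}$ gauge fields on $\mathbb{R}^3$ with bounded
$\|B\|_{L^2}$ has a subsequence which, after gauge transformations,
converges weakly in $H^1_{\rm loc}$. The gauge transformations are in
$H^2_{\rm loc}$ and hence continuous.

Given a configuration, let us keep $A$ fixed and minimize the energy of
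$\Phi+v$ over all $v\in L^6$ with $Dv\in L^2$. The minimum is attained,
since $|\nabla|v||\le|Dv|$ implies $\|v\|_{L^6}\le C\|Dv\|_{L^2}$ and the
energy is weakly lower semicontinuous. We call the result ``relaxed.'' The
relaxed field solves $D^2\Phi=U'(\Phi)$, so that
\beq
|\nabla^2\Phi|\le C\left(|\nabla A||\Phi|+|A||\nabla\Phi|+|A|^2|\Phi|
+1+|\Phi|^3\right).
\label{elliptic}
\eeq
Consider a ball on which $A$ is bounded in $H^1$. By (i) and the Sobolev
inequality, the energy bounds $\Phi$ in $L^6$, and hence in $H^1$. The
right hand side of Eq.~(\ref{elliptic}) is thus bounded in $L^{3/2}$. On a
smaller ball, the interior elliptic estimate bounds $\Phi$ in $W^{2,3/2}$,
hence $\nabla\Phi$ in $L^3$ and $\Phi$ in every $L^p$ with $p<\infty$. The
right hand side is then bounded in $L^{7/4}$, and $\Phi$ in
$W^{2,7/4}\subset C^{0,2/7}$. By the first theorem of Uhlenbeck, the gauge
invariant function $\Delta$ is therefore uniformly H\"older continuous on
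$\mathbb{R}^3$, with a constant depending only on the bound for $E$.

Relaxation changes $\Delta$ by at most $|v|\in L^6$, so uniform continuity
ensures that $\Delta$ still tends to zero at infinity. The charge is also
unchanged. Indeed, the change of $\Xi_*$ lies in $L^6$, and the cutoff
argument above shows that it does not affect the integral in
Eq.~(\ref{identity}).

Consider now a sequence of relaxed configurations with charge $n$ and
bounded energy. A point where $\Delta=\delta$ is the center of a ball of
fixed radius in which $\delta/2\le\Delta\le2\delta$, and this ball carries
a fixed amount of potential energy. The set $\{\Delta=\delta\}$ is thus
covered by a bounded number of unit balls. Along a subsequence we can group
these into finitely many balls of a common fixed radius, whose mutual
distances tend to infinity. Their exterior is connected and unbounded, so
$\Delta<\delta$ there, and the charges inside the balls add up to $n$.

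Translate one of the balls to the origin and apply the second theorem of
Uhlenbeck. Along a further subsequence $A$ converges weakly in
$H^1_{\rm loc}$, and so strongly in $L^4_{\rm loc}$. By the estimates
above, $\Phi$ converges weakly in $H^1_{\rm loc}$ and locally uniformly.
Hence $B$ and $D\Phi$ converge weakly in $L^2_{\rm loc}$, and the limit has
finite energy. Outside the ball, its $\Delta$ is at most $\delta$, square
integrable, and uniformly continuous, and thus tends to zero. The limit is
therefore a configuration. By uniform convergence, its charge equals the
charge inside the ball late in the sequence. Repeating this for each ball
and using lower semicontinuity on disjoint regions, we obtain fragments
with
\beq
\sum_i n_i=n,\qquad \sum_iE_i\le\liminf E .
\label{split}
\eeq

Let $M_*$ be the infimum of the total energy over all finite collections of
configurations whose charges add up to 1. It is finite, since a
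configuration with $n=1$ is given explicitly in Sec.~\ref{sec:mass}. Take a
minimizing sequence of collections, discard the neutral members, and relax
the others. By Eq.~(\ref{gap}), the number of members and their charges are
bounded, and we may take them to be constant. Applying Eq.~(\ref{split}) to
each member, we obtain a collection which attains $M_*$, and we again
discard any neutral members. Each remaining member minimizes the energy at
its own charge, since otherwise it could be replaced by a cheaper one. It
remains to show that there is only one member.

To this end we study a minimizer at large distances. It solves the field
equations weakly. In the local Coulomb gauges $\Phi$ obeys
Eq.~(\ref{elliptic}), and
$|\nabla^2A|\le C(|A||\nabla A|+|A|^3+|\Phi||D\Phi|)$. Interior estimates
bound both fields successively in $W^{2,3/2}$, $W^{2,2}$, $W^{2,6}$, and
then in every $C^k$, uniformly in the position of the ball. The minimizer
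is thus smooth in a suitable gauge. Its energy density is integrable and
has a bounded gradient, so it tends to zero at infinity, and so do $b$,
$W$, and $\eta$.

Let us define
\beq
\tau=|{\cal D}\times W|^2+|{\cal D}\eta|^2+|W|^2+|\eta|^2 .
\eeq
In Eq.~(\ref{unitary}), $b$ is orthogonal to ${\cal D}\times W$, and
${\cal D}\eta$ is orthogonal to $iW\Phi_0$. Consequently,
\beq
{\cal E}-\tfrac12|b|^2=\tfrac12\left(|{\cal D}\times W|^2+|{\cal D}\eta|^2
+|W\Phi_0|^2\right)+U+O\big((|b|+|W|+|\eta|)\tau\big),
\label{quadratic}
\eeq
which lies between $c\tau$ and $C\tau$ at large distances. In particular,
$t(r)=\int_{|x|>r}\tau$ is finite. Multiply $W$ and $\eta$ by a cutoff
which falls from 1 at radius $r-1$ to 0 at radius $r$, leaving ${\cal A}$
untouched. This preserves the charge and cannot lower the energy, so
Eq.~(\ref{quadratic}) gives
\beq
t(r-1)\le C\,[\,t(r-1)-t(r)\,].
\eeq
It follows that $t(r)$ decays exponentially. The cutoff thus removes all
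massive fields outside radius $r$ at an energy cost of at most
$C\exp(-cr)$.

The exterior now contains only a Maxwell field. We may replace it by any
other smooth divergence free field of finite energy with the same normal
component on the boundary. Indeed, the flux is still quantized, the old and
new potentials on the boundary sphere differ by a gauge transformation, and
in the radial gauge they join continuously. The resulting $G$ bundle over
$\mathbb{R}^3$ is trivial, so we again have a configuration. The same holds
in the exterior of several balls.

We first replace $b$ by the gradient of the decaying harmonic function with
the same normal derivative. This does not raise the energy, because the
difference of the two fields is orthogonal to this gradient. The new field
is the Coulomb field $b^C$ plus multipoles $b_l$ with $l\ge1$. The fraction
of the energy of $b_l$ which lies beyond radius $\rho$ is
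$(r/\rho)^{2l+1}$. We write $b_l=\nabla\times(x\times b_l/l)$ and cut off
these potentials between $\rho$ and $2\rho$. The resulting field has no
flux through any concentric sphere and so remains orthogonal to $b^C$. The
cost is therefore $O(r^3/\rho^3)$. Choosing $\rho=r^2$, we obtain a
configuration which is exactly a Dirac monopole outside radius $2\rho$, and
whose energy exceeds the minimum by $O(\rho^{-3/2})$.

Suppose now that the optimal collection has more than one member. The
charges are nonzero integers with sum 1, so two of them, say $n_1$ and
$n_2$, have opposite signs. Truncate these two members as above and place
them a distance $L\rho$ apart, with $L>10$. Within $3\rho$ of the first
center we can write $b_2^C=\nabla\times\alpha$ with
$|\alpha|\le C/(L^2\rho)$. We replace $b_2^C$ by
$b_2^C-\nabla\times(\zeta\alpha)$, where $\zeta$ falls from 1 to 0 between
the distances $2\rho$ and $3\rho$ from that center. This expels the second
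field from the first core. We treat $b_1^C$ in the same way, keep both
cores unchanged, and use the sum of the two modified fields outside them.

Each self-energy changes by $O(L^{-4}\rho^{-1})$. The cross term differs
from the Coulomb interaction of two point charges only through the balls of
radius $3\rho$, which contribute $O(L^{-2}\rho^{-1})$. We have thus built a
single configuration of charge $n_1+n_2$ with
\beq
E\le E_1+E_2-\frac{9\pi|n_1n_2|}{e^2L\rho}+\frac{C}{L^2\rho}
+\frac{C}{\rho^{3/2}},
\eeq
where $C$ is independent of $L$ and $\rho$. Taking first $L$ and then
$\rho$ large, we get $E<E_1+E_2$, which contradicts the definition of
$M_*$. The collection therefore consists of one smooth solution with $n=1$
and energy $M=M_*$. This completes the proof, and also shows that the
monopole cannot lower its energy by fission.

\section{Monopole Mass}
\label{sec:mass}

We now specialize to any number of bifundamentals
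$\lambda_s\to U_L\lambda_sU_R^\dagger$ and of Hermitian octets $\phi_{as}$
of $SU(3)_a$. This covers the Higgs fields used for the magnetic baryon in
Ref.~\cite{LS} as well as the minimal model of Ref.~\cite{RST}. With
$\|F\|^2=\Tr F^\dagger F$, we normalize the fields by
\beq
\tfrac12|D\Phi|^2=\sum_s\|D\lambda_s\|^2
+\sum_{a,s}g_a^{-2}\|D\phi_{as}\|^2 .
\eeq
The most general electrically neutral VEVs are
\beq
\vev{\lambda_s}=\begin{pmatrix}u_s&0\\0&K_s\end{pmatrix},\qquad
\vev{\phi_{as}}=c_{as}{\bf 1}+\begin{pmatrix}0&0\\0&X_{as}\end{pmatrix},
\eeq
with $2\times2$ blocks $K_s$ and $X_{as}$. We put $V^2=\sum\|K_s\|^2$ and
$u^2=\sum|u_s|^2$. The $u_s$ are the VEVs of the up-type electroweak
doublets, so $u\lesssim174$~GeV. The quantities $\mu_{a2},\mu_{a3}$ in
Eq.~(\ref{main}) are the eigenvalues of the non-negative matrices
${\cal M}_a$ given by
\begin{align}
{\cal M}_L^2&=\frac{g_L^2}{2}\sum_s
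\Big[(K_sK_s^\dagger)^{1/2}-|u_s|\Big]^2+\sum_sX_{Ls}^2,\nonumber\\
{\cal M}_R^2&=\frac{g_R^2}{2}\sum_s
\Big[(K_s^\dagger K_s)^{1/2}-|u_s|\Big]^2+\sum_sX_{Rs}^2 .
\end{align}

To interpret them, note that the charged gauge fields
$w_L,w_R\in\mathbb{C}^2$ have the mass term
\beq
\tfrac12\sum_s\Big(|g_LK_s^\dagger w_L-g_Ru_s^*w_R|^2
+|g_RK_sw_R-g_Lu_sw_L|^2\Big)+\sum_{a,s}|X_{as}w_a|^2 .
\label{wmass}
\eeq
This equals $\sum_a|{\cal M}_aw_a|^2$ if no multiplet has both $u_s$ and
$K_s$ nonzero. In general, the square root of either form differs from its
value at $u=0$ by at most $u|w|\max g_a/\sqrt2$. By the min-max principle,
the $\mu$'s agree with the four charged gauge boson masses to within
$\sqrt2\,u\max g_a$. Thus $4\pi\mu_{aj}/g_a^2$ is the BPS mass associated
with the magnetic quark $H_{aj}$.

Our strategy for proving Eq.~(\ref{main}) is to build from $\Phi$ a
composite adjoint field whose gradient energy never exceeds that of $\Phi$.
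For a finite family of square matrices $F_s$ and $\epsilon>0$, let
\beq
P=\Big(\epsilon^2+\sum F_sF_s^\dagger\Big)^{1/2},\qquad
P'=\Big(\epsilon^2+\sum F_s^\dagger F_s\Big)^{1/2}.
\eeq
These are smooth functions of the $F_s$, and their first order variations
obey
\beq
\|\dot P\|^2+\|\dot P'\|^2\le2\sum\|\dot F_s\|^2 .
\label{matrix}
\eeq
For a single matrix this is essentially Kittaneh's refinement of the
Araki-Yamagami inequality \cite{kittaneh}. We give a direct proof of the
form needed here.

Include $\epsilon{\bf 1}$ in the family as a constant member. On Hermitian
matrices, the maps
\beq
{\cal T}z=P^{-1}\Big(\sum F_szF_s^\dagger\Big)P^{-1},\qquad
{\cal T}'y=P'^{-1}\Big(\sum F_s^\dagger yF_s\Big)P'^{-1}
\eeq
preserve positivity and the unit matrix, so they do not increase the
operator norm. The eigenvalues of ${\cal T}'{\cal T}$ are therefore at
most 1. The two maps are adjoint to each other for the Hilbert norms with
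squares $\Tr(yPyP)$ and $\Tr(zP'zP')$, so ${\cal T}$ is a contraction for
these norms too. The Cauchy-Schwarz inequality then gives
\beq
2\sum\Tr(yF_szF_s^\dagger)\le\Tr(yPyP)+\Tr(zP'zP').
\eeq
Choose $y$ and $z$ so that $Py+yP=\dot P$ and $P'z+zP'=\dot P'$, and call
the left hand side of Eq.~(\ref{matrix}) $\Sigma$. Adding
$\Tr(y^2P^2)+\Tr(z^2P'^2)$ to the last inequality, we find
$\sum\|yF_s+F_sz\|^2\le\Sigma/2$. On the other hand,
$\|\dot P\|^2=\Tr\,y(P\dot P+\dot PP)$ involves the variation of $P^2$, and
similarly for $P'$. Hence
\beq
\Sigma=2\,{\rm Re}\sum\Tr\,\dot F_s^\dagger(yF_s+F_sz)
\le2\Big(\sum\|\dot F_s\|^2\Big)^{1/2}(\Sigma/2)^{1/2},
\eeq
which is Eq.~(\ref{matrix}).

We use this inequality twice. First, with each bifundamental we associate
two Hermitian fields
\beq
\chi_{Ls}=\frac{g_L}{\sqrt2}(\epsilon^2+\lambda_s\lambda_s^\dagger)^{1/2},
\qquad
\chi_{Rs}=\frac{g_R}{\sqrt2}(\epsilon^2+\lambda_s^\dagger\lambda_s)^{1/2},
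\eeq
which satisfy
$\sum_ag_a^{-2}\|\dot\chi_{as}\|^2\le\|\dot\lambda_s\|^2$. Second, we let
$\Xi_a$ be the traceless part of
\beq
-\Big[\epsilon^2+\sum_s\big(\chi_{as}-g_a|u_s|/\sqrt2\big)^2
+\sum_s(\phi_{as}-c_{as})^2\Big]^{1/2}.
\eeq
For a Hermitian family $P=P'$, so Eq.~(\ref{matrix}) gives
$\|\dot\Xi_a\|^2\le\sum\|\dot\chi_{as}\|^2+\sum\|\dot\phi_{as}\|^2$.
Altogether $|\dot\Xi|\le|\dot\Phi|$. Since $\Xi$ transforms in the adjoint
representation, this implies $|D\Xi|\le|D\Phi|$, and Eq.~(\ref{identity})
yields
\beq
E\ge\tfrac12\int\left(|B|^2+|D\Xi|^2\right)d^3x
\ge6\pi\,|n\langle\xi,Q\rangle| .
\eeq
As $\epsilon\to0$, $\xi_a$ tends to the traceless part of
$-\diag(0,{\cal M}_a)$, and $\Tr(3Q_a\xi_a)\to\Tr{\cal M}_a$. We conclude
that {\it every configuration of charge $n$ obeys}
\beq
E\ge|n|\sum_a\frac{4\pi}{g_a^2}\,\Tr{\cal M}_a=|n|\,M_0 .
\label{lower}
\eeq
This proves Eq.~(\ref{main}). The bound remains valid if scalars in other
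representations are present, since they can be left out of $\Xi$.

We turn next to the upper bound, for which we adapt the $SU(2)$ embeddings
of Wilkinson and Goldhaber \cite{WG} to a trial configuration that need not
be spherically symmetric. In each $SU(3)$ factor, let $J_i$ be the spin 1
generators and $I_i$ the spin $1/2$ generators acting on the indices 2
and 3. Their differences $Z_i=J_i-I_i$ are
\beq
Z_3=\tfrac32Q_a,\qquad
Z_1+iZ_2=\begin{pmatrix}0&\sqrt2&0\\0&0&\beta\\0&0&0\end{pmatrix},
\qquad\beta=\sqrt2-1 .
\eeq
Choose locally $h\in SU(2)$ with $h\sigma_3h^{-1}=\hat x\cdot\sigma$, let
$J(h)$ and $I(h)$ represent it, and write
$ih^{-1}dh=\omega_i\sigma_i/2$. Then $\omega_1$ and $\omega_2$ are
orthonormal on the unit sphere. We take
\begin{align}
A_a&=-(1-f_a)\,J(h)(\omega_1Z_1+\omega_2Z_2)J(h)^{-1},\nonumber\\
\Phi&=(\gamma_L,\gamma_R)\,\Phi_0,\qquad\gamma_a=J(h)I(h)^{-1}k_a ,
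\end{align}
where $f_a=\max(1-r/R_a,0)$ and the $k_a$ are constant $SU(2)$ rotations of
the indices 2 and 3. Under $h\to h\exp(i\theta\sigma_3/2)$, $A$ is
unchanged and $\gamma_a$ is multiplied on the right by
$\exp(3i\theta Q_a/2)$. Both fields are therefore well defined for $r>0$.
The gauge field is bounded with gradient $O(1/r)$, so it lies in
$H^1_{\rm loc}$. We make $\Phi$ continuous by multiplying it by
$\min(1,r/r_0)$, at a cost which vanishes as $r_0\to0$. For $r>r_0$ the
potential energy is zero.

After a gauge transformation by $J(h)^{-1}$, the gauge field is
$\omega_3J_3+\omega_1S_1+\omega_2S_2$ with $S_j=I_j+fZ_j$. Its field
strength is
\beq
f'\,dr\wedge(\omega_1Z_1+\omega_2Z_2)
-\omega_1\wedge\omega_2\,\big(J_3+i[S_1,S_2]\big).
\eeq
Where $f=0$ the last bracket is $3Q_a/2$, so $n=1$ after a reflection if
necessary. Up to this point the construction applies to any Higgs
representation, and it provides the configuration needed in
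Sec.~\ref{sec:exist}. Using $1-\beta^2=2\beta$, we find that the magnetic
energy in each factor is $4\pi/g_a^2$ times
\beq
\int_0^\infty\!dr\left[(2+\beta^2)f'^2
+\frac{\frac32(1-f^2)^2+2\beta^2f^2(1-f)^2}{r^2}\right]
=\frac{7+\frac53\beta^2}{R_a}.
\label{ym}
\eeq

In the same gauge, $D\Phi$ is obtained by acting on $\Phi$ with
$-if_a(\omega_1Z_1+\omega_2Z_2)$ in each factor. Let us average the
gradient energy over $k_L$ and $k_R$ independently. The cross terms between
$L$ and $R$ drop out, since $Z_1$ and $Z_2$ contain no singlet of the
rotations $k_a$. The charged and neutral parts of $Z_1,Z_2$ do not mix,
since $Q$ is unbroken. By Eq.~(\ref{wmass}), the charged parts contribute
$f_a^2m_a^2/(g_a^2r^2)$ to the mean energy density, where
\beq
m_a^2=\frac{g_a^2}{2}(V^2+2u^2)+\sum_s\Tr X_{as}^2 .
\eeq
The neutral parts contribute $\beta^2f_a^2/r^2$ times
\beq
\frac{V^2}{2}+\frac{2}{3g_a^2}\sum_s\sum_{i=1}^3
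\big\|[\sigma_i/2,X_{as}]\big\|^2\le\frac{4m_a^2}{3g_a^2},
\eeq
because the sum over $i$ is at most $2\Tr X_{as}^2$. For some choice of the
$k_a$ the gradient energy is no larger than its mean, and so is at most
$\sum_a(4\pi/g_a^2)(1+\frac43\beta^2)m_a^2R_a/3$. We add the magnetic
energy from Eq.~(\ref{ym}) and minimize over $R_a$. Since $\beta^2<0.172$
gives $(7+\frac53\beta^2)(1+\frac43\beta^2)<9$, we obtain
\beq
M\le2\sqrt3\sum_a\frac{4\pi m_a}{g_a^2}
\le2\sqrt3\left[M_0+4\sqrt2\,\pi u
\left(\frac1{g_L}+\frac1{g_R}\right)\right].
\label{upper}
\eeq
The last step uses the triangle inequality
$m_a\le\|{\cal M}_a\|+\sqrt2\,g_au$. Neither Eq.~(\ref{lower}) nor
Eq.~(\ref{upper}) depends on the scalar couplings.

Let us now show that the lower bound is optimal. Consider a sequence of
models in which $U\to0$ uniformly on bounded sets and
$\Phi_0\to\bar\Phi$, where $\bar\Phi$ consists of diagonal octet VEVs only.
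This is the hierarchy of Ref.~\cite{LS} at weak scalar coupling. Under the
$SU(2)$ associated with $H_{aj}$, $\bar\Phi$ consists of singlets and
aligned triplets. For $U=0$ we can therefore embed the Prasad-Sommerfield
solution \cite{bps}, with energy $4\pi\mu_{aj}/g_a^2$. Cutting off its
tails makes it exactly a Dirac monopole in the background $\bar\Phi$ beyond
radius $2\rho$, at a cost $O(1/\rho)$. If $\mu_{aj}=0$, this $SU(2)$ leaves
$\bar\Phi$ invariant, and a smooth gauge profile of width $\rho$ has energy
$O(1/\rho)$.

We place the four constituents far apart and join them as in
Sec.~\ref{sec:exist}, with the diagonal generators that annihilate
$\bar\Phi$ in place of $Q$. Still farther out we cut off the higher
multipoles. All these costs can be made arbitrarily small, and by
Eq.~(\ref{four}) what remains outside is a Dirac monopole with flux $3Q$.
In one more shell we interpolate linearly from $\bar\Phi$ to $\Phi_0$.
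Both are neutral, so the gradient cost is $O(|\Phi_0-\bar\Phi|^2)$. The
potential energy comes from a fixed bounded region and tends to zero along
the sequence. Together with Eq.~(\ref{lower}), this gives
\beq
M\to M_0 .
\eeq

Any four positive masses can be reached in this way. Take four octets
$\phi_{aj}=\mu_{aj}(\Pi_{aj}-1/3)$ with $j=2,3$, and three bifundamentals
labeled by $(ij)=(33),(32),(22)$. Let $U$ be $\kappa$ times the sum of the
squared norms of
\beq
\Pi_{ai}\Pi_{aj}-\delta_{ij}\Pi_{ai},\quad
(1-\Pi_{Li})\lambda_{(ij)},\quad\lambda_{(ij)}(1-\Pi_{Rj}),\quad
\|\lambda_{(ij)}\|^2-v^2 ,
\eeq
in fixed mass units. The first constraints make the $\Pi$'s orthogonal
projectors of rank one. The others leave three phases, which the diagonal
gauge transformations remove. The same is true of the linearized
constraints, so (i)--(iii) hold, and we can let $\kappa,v\to0$. Thus no
larger continuous function of the four masses can replace $M_0$ in
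Eq.~(\ref{main}).

The bound can be nearly attained without octets as well. Suppose that
$U\to0$ as before, but that $\bar\Phi$ is a single VEV
$\lambda=\diag(0,0,V)$. We combine $H_{L3}$ and $H_{R3}$ into one
constituent by setting $A_L=A_R$ in the $SU(2)$ acting on the indices 1
and 3. (A similar diagonal embedding is used for the Pati-Salam monopole in
Ref.~\cite{CS}.) In this block we take
$\lambda=V(1-p(r)\,\hat x\cdot\sigma)/2$ with $p(\infty)=1$. The energy is
that of an $SU(2)$ monopole with coupling $(g_L^{-2}+g_R^{-2})^{-1/2}$ and
triplet VEV $V$, while the other two constituents are massless. The same
construction shows that all limiting values of $M$ satisfy
\beq
2\sqrt2\,\pi V\left(\frac1{g_L}+\frac1{g_R}\right)\le M\le
4\pi V\left(\frac1{g_L^2}+\frac1{g_R^2}\right)^{1/2}.
\label{narrow}
\eeq

Finally, we insert the values $g_L=0.63$ and $g_R=0.71g_L$ of
Ref.~\cite{RST}. The two sides of Eq.~(\ref{narrow}) then differ by less
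than 1.5\%. For any breaking chain, Eq.~(\ref{main}) shows that $M$ exceeds
125 times the smaller of $\mu_{R2}$ and $\mu_{R3}$. In the minimal model,
which has no octets,
$\Tr{\cal M}_a\ge\|{\cal M}_a\|\ge g_a(V-\sqrt2u)/\sqrt2$. For every
potential obeying (i)--(iii) we therefore have
\beq
33.9\,(V-\sqrt2\,u)\le M\le118\,(V^2+2u^2)^{1/2}.
\eeq
The limit $V\gtrsim16$~TeV obtained in Ref.~\cite{RST} from gauge boson
searches, with the same normalization of the VEVs, gives
$M\gtrsim530$~TeV.

\section{Conclusions}

The triply charged monopole of trinification is a smooth solution of the
classical field equations which minimizes the energy in its topological
sector. We have proved this for arbitrary color singlet Higgs multiplets
and renormalizable potentials without massless scalars. For octets and
bifundamentals, the BPS masses of four magnetic quarks add up to an optimal
lower bound on its mass, and they fix this mass within a factor of
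$2\sqrt3$ up to electroweak corrections. We have not determined the shape
of the solution, and in particular whether the magnetic quarks appear in it
as separate lumps. Quantum corrections have not been included. In the
minimal model the classical mass exceeds about 530~TeV, which places the
monopole well beyond the reach of the LHC and of a 100~TeV proton collider.

\end{document}
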